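\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\reg}{reg}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\mbar{\overline{m}}

\begin{document}

\title{The resurgence of very general points in $\PP^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C. Bocci and B. Harbourne introduced the resurgence of an ideal $I$ in order to measure when
$I^{(m)}\subset I^t$, and they bounded it for generic points in $\PP^N$. We compute it for every
$N\geq 3$ and every number $n\geq 9^N$ of very general points. It equals $\beta/\sqrt[N]{n}$, where
$\beta$ is the least degree in which $N+1$ linearly independent forms vanish at the points.
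The proof rests on a Nagata type inequality with an additive term. For each $t$ it also locates the
least $m$ with $I^{(m)}\subset I^t$ among $N$ consecutive integers.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$ and assume throughout that $N\geq 3$. Given positive integers
$\mbar=(m_1,\dots,m_n)$ and very general points $p_1,\dots,p_n\in\PP^N$, we write
$I(\mbar)\subset\CC[x_0,\dots,x_N]$ for the ideal generated by the forms which have multiplicity at
least $m_j$ at $p_j$ for all $j$. An entry $m$ repeated $s$ times is abbreviated to $m^{\times s}$.
Thus the symbolic powers of $I=I(1^{\times n})$ are the ideals $I^{(m)}=I(m^{\times n})$.
The least degree of a non-zero form in a homogeneous ideal $J$ is denoted by $\alpha(J)$.

The \emph{containment problem} asks for which $m$ and $t$ we have $I^{(m)}\subset I^t$. By
\cite{ELS} and \cite{HoHu} this is so whenever $m\geq Nt$. The optimal slope is the
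\emph{resurgence} of Bocci and Harbourne \cite{BoHa1}, which has an asymptotic version \cite{GHV}:
$$
\rho(I)=\sup\Big\{\frac mt : I^{(m)}\not\subset I^t\Big\},\qquad
\widehat\rho(I)=\sup\Big\{\frac mt : I^{(mj)}\not\subset I^{tj}\text{ for all } j\gg 0\Big\}.
$$
We are concerned with the following problem, whose study began in \cite{BoHa1} and \cite{BoHa2}.

\begin{problem}
\label{prob}
Compute the resurgence of the ideal of $n$ very general points in $\PP^N$.
\end{problem}

The basic estimate is \cite[Theorem 1.2.1]{BoHa1}:

\begin{theorem}[Bocci--Harbourne]
\label{BH}
Let $I$ be the ideal of a finite set of points and let
$\widehat\alpha(I)=\lim_{m\to\infty}\alpha(I^{(m)})/m$. Then
$$\frac{\alpha(I)}{\widehat\alpha(I)}\leq\rho(I)\leq\frac{\reg(I)}{\widehat\alpha(I)}.$$
\end{theorem}

For $I=I(1^{\times n})$ and large $n$ it is now known that $\widehat\alpha(I)=\sqrt[N]{n}$.
This is due to OpenAI \cite{OAI}, and $n\geq 3^N$ suffices by \cite{Ito} (see also \cite{LaUg}).
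However, the two bounds in Theorem \ref{BH} agree only if $n$ has the form $\binom{d+N}{N}$.
For all other $n$ we have $\reg(I)=\alpha(I)+1$.

Put
$$\gamma=\sqrt[N]{n},\qquad \beta=\min\Big\{d : \binom{d+N}{N}\geq n+N+1\Big\}.$$
We solve Problem \ref{prob} for all $n\geq 9^N$, and its asymptotic version for all $n\geq 3^N$:

\begin{theorem}
\label{thm1}
Let $I=I(1^{\times n})\subset\CC[x_0,\dots,x_N]$. If $n\geq 3^N$ then $\widehat\rho(I)=\beta/\gamma$.
If $n\geq 9^N$ then also
$$\rho(I)=\frac{\beta}{\gamma},$$
and for all $m,t\geq 1$ we have
$$
I^{(m)}\subset I^t\ \text{ if }\ m\geq\frac{t\beta}{\gamma},\qquad\quad
I^{(m)}\not\subset I^t\ \text{ if }\ m\leq\frac{t\beta}{\gamma}-N+1.
$$
\end{theorem}

For example, $1000$ very general points in $\PP^3$ have resurgence $17/10$. In general $\beta$ is
either $\alpha(I)$ or $\alpha(I)+1$, so for $n\geq 9^N$ one of the bounds in Theorem \ref{BH} is
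attained. It is the lower one if $\dim I_{\alpha(I)}\geq N+1$ and the upper one otherwise.
We do not determine $\rho(I)$ for $n<9^N$.

To treat all pairs $(m,t)$, and not only the large ones, we need more than the inequality
$\alpha(I^{(m)})\geq m\gamma$. We improve it by an additive term, valid for every $m$:

\begin{theorem}
\label{thm2}
Let $I=I(1^{\times n})$ and $m\geq 1$.
\begin{enumerate}
\item If $\gamma$ is an integer then $\alpha(I^{(m)})\geq (m-1)\gamma+\alpha(I)$.
\item If $n\geq 9^N$ then $\alpha(I^{(m)})>m\gamma+\frac16(N-1)(\gamma-3)$.
\end{enumerate}
\end{theorem}

For integers $\gamma\geq 2$ with $(N,\gamma)\neq(3,2)$ the strict inequality
$\alpha(I^{(m)})>m\gamma$ was proved by Evain \cite{Ev}, who extended a theorem of Nagata \cite{Na}
on the plane. Theorem \ref{thm2} is the union of Propositions \ref{power} and \ref{margin}.
Theorem \ref{thm1} is deduced from Propositions \ref{margin}, \ref{sat} and \ref{noncont} at the end
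of the paper.

It remains to state the form of the results of \cite{OAI} and \cite{Ito} that we use. For positive
real numbers $a_1,\dots,a_N$ let
$$\Delta(a_1,\dots,a_N)=\Big\{u\in\RR_{\geq 0}^N : \frac{u_1}{a_1}+\dots+\frac{u_N}{a_N}\leq 1\Big\}.$$
A finite set $S\subset\ZZ^N$ \emph{separates} $\mbar$ if the span of the monomials $x^u$, $u\in S$,
maps onto $\bigoplus_j\cO_{q_j}/\mathfrak m_{q_j}^{m_j}$ for some (equivalently, for general)
distinct points $q_j\in(\CC^*)^N$. On a blow-up of $\PP^N$ at points, $H$ is the pull-back of the
hyperplane class, the $E_j$ are the exceptional divisors and $E=\sum E_j$.

\begin{theorem}[OpenAI, Ito]
\label{ito}
\mbox{}
\begin{enumerate}
\item If $n\geq 3^N$ then $\gamma H-E$ is nef on the blow-up of $\PP^N$ at $n$ very general points.
\item Let $r\geq 1$ be an integer and $w=(a_1\cdots a_N/r)^{1/N}$. Assume that all $a_i$ are at
least $2w$ and that one of them is at least $3w$. If $0<w'<w$, then
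$\ell\Delta(a_1,\dots,a_N)\cap\ZZ^N$ separates $(\lceil w'\ell\rceil^{\times r})$ for all large
integers $\ell$.
\end{enumerate}
\end{theorem}

Part (1) is contained in \cite[Theorem 1.1]{Ito}. Part (2) is the chain of inequalities
\cite[(1.5)]{Ito}. Namely, by \cite[Proposition 8.1]{Ito} the $r$-point Seshadri constant of such a
simplex does not increase when two axes $A\geq 2w$, $B\geq 3w$ are replaced with $w$, $AB/w$. After
$N-1$ replacements one reaches $\Delta(w,\dots,w,rw)$, whose constant is $w$.

\section{Results for $k^N$ points}

In this section $k$ is a positive integer and
$$a(k)=\alpha(I(1^{\times k^N}))=\min\Big\{d : \binom{d+N}{N}>k^N\Big\}.$$
Let $G\subset(\CC^*)^N$ be the group of points whose coordinates are $k$-th roots of unity. Its
characters are the functions $z\mapsto z^c$ with $c\in C=\{0,\dots,k-1\}^N$. The sum of the entries
of a multi-index $c$ is denoted by $|c|$.

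\begin{lemma}
\label{indep}
There are vectors $v_z\in\CC^N$, $z\in G$, such that the functions
$$G\ni z\longmapsto z^c\,v_z^{\,e},\qquad c\in C,\quad e\in\NN^N,\quad |c|+k|e|<a(k),$$
are linearly independent.
\end{lemma}

\begin{proof}
Let $W_e$ be the span of the characters $z^c$ with $|c|+k|e|<a(k)$. The pairs $(c,e)$ in the
statement correspond to the monomials $x^{c+ke}$ of degree less than $a(k)$, hence
$$\sum_e\dim W_e=\binom{a(k)-1+N}{N}\leq |G|.$$
For $S\subset G$ let $r_e(S)$ be the rank of the restriction map $W_e\to\CC^S$. This is the rank
function of a matroid on $G$. Since $W_e$ is invariant under translations, all translates of a basis
of this matroid are bases. On average they meet $S$ in $r_e(G)|S|/|G|$ elements, so
$r_e(S)\geq r_e(G)|S|/|G|$. Therefore
$$\sum_e\big(r_e(G)-r_e(S)\big)\leq\frac{|G\setminus S|}{|G|}\sum_e r_e(G)\leq|G\setminus S|
\qquad\text{for all } S\subset G.$$
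By the theorem of Edmonds and Fulkerson \cite{EdFu}, the inequalities between the outer terms are
equivalent to the existence of pairwise disjoint bases $G_e$ of these matroids.

Consider the square matrix of the values of our functions on $\bigcup G_e$. Its determinant is a
polynomial in the coordinates of the $v_z$. By Laplace expansion, the coefficient of the monomial
$\prod_e\prod_{z\in G_e}v_z^{\,e}$ is, up to sign, the product of the determinants of the
isomorphisms $W_e\to\CC^{G_e}$. So the determinant is non-zero for general $v_z$.
\end{proof}

\begin{proposition}
\label{power}
For every $m\geq 1$ we have $\alpha(I(m^{\times k^N}))\geq k(m-1)+a(k)$.
\end{proposition}

\begin{proof}
Let $d=k(m-1)+a(k)-1$. It is enough to find $k^N$ distinct points of $\CC^N$ such that no non-zero
polynomial of degree at most $d$ has multiplicity at least $m$ at all of them.

Fix $\tau\neq 0$. Every polynomial $f$ of degree at most $d$ can be written uniquely as
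$$f=\sum_{c\in C}x^c\,Q_c\Big(\frac{x_1^k-1}{\tau},\dots,\frac{x_N^k-1}{\tau}\Big),
\qquad \deg Q_c\leq\frac{d-|c|}{k},$$
where a negative bound means that $Q_c=0$. For $z\in G$ put
$$\varphi_z(y)=\big(z_1(1+\tau y_1)^{1/k},\dots,z_N(1+\tau y_N)^{1/k}\big),$$
using the principal branch of the root. Take $v_z$ as in Lemma \ref{indep}. For small $\tau\neq0$
the map $\varphi_z$ is biholomorphic near $v_z$, and the points $\varphi_z(v_z)$ are distinct. The
polynomial $f$ has multiplicity at least $m$ at these points if and only if, for all $z\in G$, the
function
$$f\circ\varphi_z=\sum_{c\in C}z^c\,Q_c(y)\prod_{i=1}^N(1+\tau y_i)^{c_i/k}$$
has multiplicity at least $m$ at $v_z$. This is a linear system in the coefficients of the $Q_c$
whose matrix is holomorphic at $\tau=0$. Hence it suffices to show that for $\tau=0$ it has only the
zero solution.

So assume that $F_z=\sum_c z^cQ_c$ has multiplicity at least $m$ at $v_z$ for all $z\in G$. Let $D$
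be a partial derivative of order $m-1$. Then
$$\sum_{c\in C}z^c\,(DQ_c)(v_z)=0\quad\text{for all } z\in G,
\qquad\quad \deg DQ_c\leq\frac{a(k)-1-|c|}{k}.$$
Lemma \ref{indep} gives $DQ_c=0$ for all $c$. As $D$ was arbitrary, all $Q_c$, and hence all $F_z$,
have degree less than $m$. The multiplicity condition now forces $F_z=0$ for all $z$, and $Q_c=0$
follows from the independence of characters.
\end{proof}

The next step is the gluing of points from \cite[Theorem 9]{Dum2}. In \cite{Dum3} it was applied to
eight points in $\PP^3$ in order to bound $\widehat\alpha$ and to prove containments. We include the
short argument.

\begin{proposition}
\label{glue}
Let $M=k(m-1)+a(k)$. Then for every sequence $\mbar$
$$\alpha(I(m^{\times k^N},\mbar))\geq\alpha(I(M,\mbar)).$$
\end{proposition}

\begin{proof}
Let $d<\alpha(I(M,\mbar))$. Choose distinct points $0,p_1,p_2,\ldots\in\CC^N$ at which no non-zero
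polynomial of degree at most $d$ has multiplicities at least $(M,\mbar)$. By Proposition \ref{power}
there are distinct points $q_1,\dots,q_{k^N}\in\CC^N$ such that no non-zero polynomial of degree less
than $M$ has multiplicity at least $m$ at all of them.

Suppose that $I(m^{\times k^N},\mbar)_d\neq 0$. By semicontinuity, for each small $\tau>0$ there is a
polynomial $f_\tau$ of degree at most $d$, with coefficient vector of norm $1$, which has
multiplicity at least $m$ at the points $\tau q_i$ and at least $m_j$ at $p_j$. Along a sequence
$\tau\to 0$ we have $f_\tau\to f\neq 0$, and the multiplicity $\mu$ of $f$ at $0$ must be less than
$M$. The polynomial $f_\tau(\tau x)$ then has norm at least a positive constant times $\tau^\mu$,
while its terms of degree at least $M$ are $O(\tau^M)$. After normalizing it and passing to a
subsequence, we get in the limit a non-zero polynomial of degree less than $M$ with multiplicity at
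least $m$ at all $q_i$. This contradicts the choice of the $q_i$.
\end{proof}

We will use the case $k=3$.

\begin{lemma}
\label{three}
We have $a(3)\geq 3+\frac{N-1}{2}$.
\end{lemma}

\begin{proof}
Let $j=\lfloor N/2\rfloor+2$. It suffices to show that $\binom{N+j}{N}\leq 3^N$, since then
$a(3)\geq j+1$. For $N=3,4,5$ the binomial coefficient equals $20$, $70$, $126$. When $N\geq 4$ is
replaced with $N+2$, it is multiplied by
$$\frac{N+j+3}{j+1}\cdot\frac{(N+j+1)(N+j+2)}{(N+1)(N+2)}\leq 3\cdot\frac{3(3N+8)}{4(N+1)}\leq 9,$$
where we used $N/2\leq j\leq(N+4)/2$.
\end{proof}

\section{Results for $n\geq 9^N$ points}

If $n$ is not divisible by $3^N$, gluing leaves points of two different multiplicities. We therefore
need a nef class with two multiplicities and with top self-intersection zero. It is obtained from
Theorem \ref{ito} by the diagram cutting of \cite{Dum1} and by one compression, in the sense of
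\cite{OAI} and \cite{Ito}.

\begin{proposition}
\label{nef}
Let $n=3^Nr+s\geq 9^N$, where $r$ and $s$ are integers such that
$$b=\frac{3^Nr}{\gamma^{N-1}}\geq 6,\qquad b'=\frac{s}{\gamma^{N-1}}\geq 2.$$
Then on the blow-up of $\PP^N$ at $r+s$ very general points the class
$$L=\gamma H-3(E_1+\dots+E_r)-(E_{r+1}+\dots+E_{r+s})$$
is nef.
\end{proposition}

\begin{proof}
Note that $b+b'=\gamma\geq 9$. Fix $0<\eta<1$ and a large integer $\ell$, and put
$\mu=\lceil 3\eta\ell\rceil$, $\mu'=\lceil\eta\ell\rceil$. By Theorem \ref{ito}(2), with $w=3$ and
$w=1$, the sets
$$S=\ell\Delta(\gamma,\dots,\gamma,b)\cap\ZZ^N,\qquad S'=\ell\Delta(\gamma,\dots,\gamma,b')\cap\ZZ^N$$
separate $(\mu^{\times r})$ and $(\mu'^{\times s})$, respectively. Write exponents as
$(h,i)\in\NN^{N-1}\times\NN$ and let $\theta(h)=\ell-|h|/\gamma$. Then $S$ is given by
$i\leq b\theta(h)$ and $S'$ by $i\leq b'\theta(h)$. We stack the second set on top of the first by
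putting
$$S''=\{(h,i+o(h)) : (h,i)\in S'\},\qquad o(h)=\lfloor b\theta(h)\rfloor+1.$$

The set $S''$ also separates $(\mu'^{\times s})$. Indeed, let $x'=(x_1,\dots,x_{N-1})$. After the
substitution $x_N=1+\tau y$ the span of the monomials from $S''$ has the basis
$x'^{\,h}(1+\tau y)^{o(h)}y^i$, $(h,i)\in S'$. For $\tau\to 0$ this basis tends to the monomials from
$S'$, and surjectivity is an open condition.

We claim that $S\cup S''$ separates $(\mu^{\times r},\mu'^{\times s})$. On the torus the jets of a
function can be recorded by the operators $(x_1\partial_1)^{\nu_1}\cdots(x_N\partial_N)^{\nu_N}$.
The evaluation matrix then has the entry $u^\nu q^u$ in the column of the exponent $u$ and in the row
of the point $q$ and the multi-index $\nu$. Choose $r$ points and $T\subset S$, and also $s$ points
and $T''\subset S''$, so that the two evaluation matrices are square and invertible. The linear form
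$$\lambda(h,i)=i+\frac{b}{\gamma}|h|$$
is at most $b\ell$ on $S$ and greater than $b\ell$ on $S''$. Let $\lambda_1,\dots,\lambda_N$ be its
coefficients, and multiply each of the $s$ points by
$(\sigma^{\lambda_1},\dots,\sigma^{\lambda_N})$, where $\sigma>0$. In their rows, the entries of the
column $u$ are multiplied by $\sigma^{\lambda(u)}$. Expand the determinant for all $r+s$ points and
the columns $T\cup T''$ along these rows. The highest power of $\sigma$ occurs only in the term that
assigns $T''$ to them, and this term is non-zero. Taking $\sigma$ large proves the claim.

All monomials from $S\cup S''$ have degree at most $\lfloor\gamma\ell\rfloor+1$. Thus general fat
points with multiplicities $(\mu^{\times r},\mu'^{\times s})$ impose independent conditions in this
degree, and their ideal is generated in degrees at most $\lfloor\gamma\ell\rfloor+2$. Consequently
$$(\lfloor\gamma\ell\rfloor+2)H-\mu(E_1+\dots+E_r)-\mu'(E_{r+1}+\dots+E_{r+s})$$
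is base point free. Divide by $\ell$, let $\ell\to\infty$, and then let $\eta\to 1$ along a sequence.
Only countably many open conditions on the points are involved, so $L$ is nef for very general points.
\end{proof}

\begin{proposition}
\label{margin}
Let $n\geq 9^N$ and $I=I(1^{\times n})$. Then for every $m\geq 1$
$$\alpha(I^{(m)})>m\gamma+\frac{(N-1)(\gamma-3)}{6}\geq m\gamma+N-1.$$
\end{proposition}

\begin{proof}
Let $r$ be the largest integer for which $b=3^Nr/\gamma^{N-1}$ is at most $\gamma-2$, and let
$s=n-3^Nr$. Since $3^N/\gamma^{N-1}\leq 3^{2-N}<1$, we have $b>\gamma-3\geq 6$ and
$b'=\gamma-b\geq 2$. So the class $L$ of Proposition \ref{nef} is nef.

Let $d=\alpha(I^{(m)})$ and $M=3(m-1)+a(3)$. By Lemma \ref{three}, $M\geq 3m+\frac{N-1}{2}$.
Using Proposition \ref{glue} $r$ times we see that $I(M^{\times r},m^{\times s})_d\neq 0$, so the
class
$$dH-M(E_1+\dots+E_r)-m(E_{r+1}+\dots+E_{r+s})$$
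is effective. Its intersection with $L^{N-1}$ is non-negative, which gives
$$d\gamma^{N-1}\geq 3^{N-1}rM+sm\geq nm+3^{N-1}r\,\frac{N-1}{2}.$$
Hence $d\geq m\gamma+b(N-1)/6$, and it remains to use $b>\gamma-3\geq 6$.
\end{proof}

\section{Results for ordinary powers}

In this section $n\geq 3^N$, $Z$ is a set of $n$ very general points, $I$ is its ideal, $\cI$ is its
ideal sheaf and $Y$ is the blow-up of $\PP^N$ along $Z$. Write $\alpha=\alpha(I)$. Since
$\dim I_d=\max\{0,\binom{d+N}{N}-n\}$, we have
$$2\leq\alpha\leq\beta\leq\alpha+1,\qquad \reg(I)\leq\alpha+1\leq\beta+1.$$
Recall that $H^i(Y,dH-tE)=H^i(\PP^N,\cI^t(d))$ for $t\geq 0$. For $i=0$ this space is $(I^{(t)})_d$.

We will also need the inequality
\begin{equation}
\label{box}
\binom{d+N}{N}-N<d^N\qquad\text{for } d\geq 2.
\end{equation}
Its left side counts the vectors $u\in\{0,\dots,d-1\}^N$ with $|u|\leq d$, and $(d-1,\dots,d-1)$ is
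not among them. For $d=\beta$ it shows that $\beta>\gamma$.

The following lemma is well known (compare \cite{GKT}).

\begin{lemma}
\label{base}
The class $A=\beta H-E$ is base point free on $Y$. The forms in $I$ of degree less than $\beta$ have
a common zero outside $Z$.
\end{lemma}

\begin{proof}
Let $\Gamma_d$ be the set of $d^N$ points cut out by $N$ general forms of degree $d\geq 2$, and let
$c(d)=\binom{d+N}{N}-N$. In the $d$-th Veronese embedding, $\Gamma_d$ is a general hyperplane section
of a smooth connected curve spanning a $\PP^{c(d)}$. By the General Position Theorem
\cite[Chapter III, \S1]{ACGH}, any $c(d)$ points of $\Gamma_d$ impose independent conditions on forms
of degree $d$.

We have $n+1\leq c(\beta)$. So any $n$ points of $\Gamma_\beta$ impose independent conditions in
degree $\beta$, and the forms of degree $\beta$ through them have no further common zero in
$\Gamma_\beta$. As $\Gamma_\beta$ is reduced, these forms cut out the $n$ points as a scheme. Among
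the configurations that impose independent conditions this property is open, which proves the first
statement.

The second statement is trivial if $\beta=\alpha$. Otherwise $\beta=\alpha+1$ and
$\dim I_\alpha\leq N$. If $\dim I_\alpha<N$, the zero locus of $I_\alpha$ is infinite. If
$\dim I_\alpha=N$ then $n=c(\alpha)$, and the forms of degree $\alpha$ through $n$ points of
$\Gamma_\alpha$ are spanned by the $N$ equations of $\Gamma_\alpha$. By openness, the zero locus of
$I_\alpha$ consists of $\alpha^N$ distinct points, and $\alpha^N>n$ by \eqref{box}.
\end{proof}

\begin{proposition}
\label{sat}
If $t\geq 1$ and $d\geq t\beta+N$, then $(I^t)_d=(I^{(t)})_d$. In particular, if $m\geq t$ and
$\alpha(I^{(m)})\geq t\beta+N$, then $I^{(m)}\subset I^t$.
\end{proposition}

\begin{proof}
The ideal of a finite set of points satisfies $\reg(I^t)\leq t\reg(I)$, see \cite{GGP} and \cite{Ch}.
Hence
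\begin{equation}
\label{ggp}
(I^t)_d=(I^{(t)})_d\quad\text{and}\quad H^1(\cI^t(d))=0\qquad\text{for } d\geq t(\beta+1).
\end{equation}
This settles the case $t\leq N$.

Let $t>N$, $e=d-t\beta\geq N$ and $F=NA+eH$. We have
\begin{equation}
\label{reg}
H^i(Y,F-iA)=0\qquad\text{for all } i\geq 1.
\end{equation}
For $i=1$ this follows from \eqref{ggp}. For $2\leq i\leq N$ the group equals
$H^i(\PP^N,\cO((N-i)\beta+e))=0$, because $Z$ is finite.

Now we use the Castelnuovo--Mumford argument. By Lemma \ref{base} there is an $(N+1)$-dimensional
space $V\subset H^0(A)=I_\beta$ without base points on $Y$. It gives the exact Koszul complex
$$0\to{\textstyle\bigwedge^{N+1}}V\otimes\cO(F-NA)\to\dots\to
{\textstyle\bigwedge^{2}}V\otimes\cO(F-A)\to V\otimes\cO(F)\to\cO(F+A)\to 0.$$
By \eqref{reg} the map $V\otimes H^0(F)\to H^0(F+A)$ is surjective. Twisting the complex by $-iA$
shows that \eqref{reg} holds with $F+A$ in place of $F$. By induction and by \eqref{ggp},
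$$(I^{(t)})_d=H^0(F+(t-N)A)=V^{t-N}\cdot H^0(F)=V^{t-N}\cdot(I^N)_{N\beta+e}\subset I^t.$$
The last statement follows because $I^{(m)}\subset I^{(t)}$ for $m\geq t$.
\end{proof}

\begin{proposition}
\label{noncont}
If $1\leq m\leq t\beta/\gamma-N+1$ then $I^{(m)}\not\subset I^t$.
\end{proposition}

\begin{proof}
Since $K_Y=-(N+1)H+(N-1)E$, we have
$$(t\beta-2)H-mE-K_Y=(m+N-1)(\gamma H-E)+\big(t\beta+N-1-\gamma(m+N-1)\big)H.$$
The last coefficient is positive, so this class is nef and big by Theorem \ref{ito}(1).
Kawamata--Viehweg vanishing gives $H^1(\cI^m(t\beta-2))=0$. Therefore $I^{(m)}$ is generated in
degrees less than $t\beta$.

By Lemma \ref{base}, the forms in $I$ of degree less than $\beta$ vanish at some point $p\notin Z$.
There is a generator $f$ of $I^{(m)}$, of degree less than $t\beta$, with $f(p)\neq 0$. On the other
hand, a product of $t$ forms from $I$ of total degree less than $t\beta$ has a factor of degree less
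than $\beta$, so it vanishes at $p$. Hence $f\notin I^t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $n\geq 3^N$. If $m/t<\beta/\gamma$, then $I^{(mj)}\not\subset I^{tj}$ for all large $j$ by
Proposition \ref{noncont}. Suppose that $m/t>\beta/\gamma$, so in particular $m>t$. Intersecting with
$(\gamma H-E)^{N-1}$ we get $\alpha(I^{(mj)})\geq mj\gamma$, which is at least $tj\beta+N$ for large
$j$. Then $I^{(mj)}\subset I^{tj}$ by Proposition \ref{sat}. Thus $\widehat\rho(I)=\beta/\gamma$.

Now let $n\geq 9^N$ and $m\geq t\beta/\gamma$. Then $m\geq t$, and Proposition \ref{margin} gives
$$\alpha(I^{(m)})>m\gamma+N-1\geq t\beta+N-1.$$
The outer terms are integers, so $\alpha(I^{(m)})\geq t\beta+N$, and $I^{(m)}\subset I^t$ by
Proposition \ref{sat}. It follows that
$$\frac\beta\gamma=\widehat\rho(I)\leq\rho(I)\leq\frac\beta\gamma.$$
The non-containment in the theorem is Proposition \ref{noncont}.
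\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH}
E. Arbarello, M. Cornalba, P. Griffiths, J. Harris,
\emph{Geometry of algebraic curves. Vol. I}, Springer, 1985.

\bibitem[BH1]{BoHa1}
C. Bocci, B. Harbourne, \emph{Comparing powers and symbolic powers of ideals},
J. Algebraic Geom. 19 (2010), 399--417.

\bibitem[BH2]{BoHa2}
C. Bocci, B. Harbourne, \emph{The resurgence of ideals of points and the containment problem},
Proc. Amer. Math. Soc. 138 (2010), 1175--1190.

\bibitem[Ch]{Ch}
K. A. Chandler, \emph{Regularity of the powers of an ideal}, Comm. Algebra 25 (1997), 3773--3776.

\bibitem[D1]{Dum1}
M. Dumnicki, \emph{Cutting diagram method for systems of plane curves with base points},
Ann. Polon. Math. 90 (2007), 131--143.

\bibitem[D2]{Dum2}
M. Dumnicki, \emph{An algorithm to bound the regularity and nonemptiness of linear systems in $\PP^n$},
J. Symbolic Comput. 44 (2009), 1448--1462.

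\bibitem[D3]{Dum3}
M. Dumnicki, \emph{Symbolic powers of ideals of generic points in $\PP^3$},
J. Pure Appl. Algebra 216 (2012), 1410--1417.

\bibitem[EF]{EdFu}
J. Edmonds, D. R. Fulkerson, \emph{Transversals and matroid partition},
J. Res. Nat. Bur. Standards Sect. B 69B (1965), 147--153.

\bibitem[ELS]{ELS}
L. Ein, R. Lazarsfeld, K. E. Smith, \emph{Uniform bounds and symbolic powers on smooth varieties},
Invent. Math. 144 (2001), 241--252.

\bibitem[Ev]{Ev}
L. Evain, \emph{On the postulation of $s^d$ fat points in $\PP^d$}, J. Algebra 285 (2005), 516--530.

\bibitem[GGP]{GGP}
A. V. Geramita, A. Gimigliano, Y. Pitteloud,
\emph{Graded Betti numbers of some embedded rational $n$-folds}, Math. Ann. 301 (1995), 363--380.

\bibitem[GKT]{GKT}
F. Gesmundo, L. Kayser, S. Telen, \emph{Hilbert functions of chopped ideals}, J. Algebra 666 (2025).

\bibitem[GHV]{GHV}
E. Guardo, B. Harbourne, A. Van Tuyl,
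\emph{Asymptotic resurgences for ideals of positive dimensional subschemes of projective space},
Adv. Math. 246 (2013), 114--127.

\bibitem[HH]{HoHu}
M. Hochster, C. Huneke, \emph{Comparison of symbolic and ordinary powers of ideals},
Invent. Math. 147 (2002), 349--369.

\bibitem[I]{Ito}
A. Ito, \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies},
arXiv:2612.12634.

\bibitem[LU]{LaUg}
A. Laface, L. Ugaglia, \emph{Maximal multipoint Seshadri constants and non-polyhedral nef cones},
arXiv:2612.07738.

\bibitem[N]{Na}
M. Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. 81 (1959), 766--772.

\bibitem[O]{OAI}
OpenAI, \emph{Maximal multipoint Seshadri constants in higher dimensions},
preprint, 2026, \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
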